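\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\het}{ht}
\newcommand{\St}{\mathbb{S}\mathrm{t}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathfrak{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Polyhedral $K_2$ in Cox coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 19C09, 52B20}

\begin{abstract}
Bruns and Gubeladze proved that the Steinberg group of a balanced
lattice polytope, over any commutative ring, is the universal central
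extension of the stable group of elementary automorphisms, and that
the kernel of this extension is the whole center. We give a short,
self-contained proof. In Cox coordinates, doubling a polytope
duplicates a variable, and the commutator relations become a single
substitution rule. The proof does not use balancedness, so the theorem
holds for every lattice polytope that has a column vector.
\end{abstract}

\maketitle

\section{Introduction}\label{INTR}

A lattice polytope $P$ and a commutative ring $R$ determine a graded
algebra $R[P]$. Each column vector of $P$ yields a one-parameter group
of automorphisms of $R[P]$, and for a unit simplex these automorphisms
are the elementary matrices. By doubling $P$ repeatedly along facets,
Bruns and Gubeladze \cite{BrG1} constructed a stable elementary group
$\EE(R,P)$ and a Steinberg group $\St(R,P)$. Their main theorem
\cite[Theorem 8.4]{BrG1} states that, for \emph{balanced} $P$, the
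natural map
$$
\pi:\St(R,P)\to\EE(R,P)
$$
is a universal central extension whose kernel $K_2(R,P)$ is the center
of $\St(R,P)$. For unit simplices this is the classical theorem of
Steinberg, Kervaire and Milnor \cite{Stb}, \cite{Ke}, \cite[\S5]{M}.

The theorem underlies the higher polyhedral $K$-theory of \cite{BrG2}
and the computations in \cite{Po}, \cite{PoP}. The only proof we know
of is the original one. It determines the commutators of elementary
automorphisms by cutting $P$ into planar layers, classifies the column
vectors of a doubled balanced polytope, and finds the center of
$\EE(R,P)$ by a reduction to toric automorphisms. Universality is then
obtained for one quadrangle by appeal to Milnor's proof and transported
to $P$ by pull-backs; the commuting relations need a further argument.
Whether balancedness can be dropped is left open in
\cite[\S3.2]{BrG2} and \cite[\S4.2]{BrG3}.

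We work instead in a polynomial ring $S$ with one variable for each
facet. There all commutator relations take one form, namely
\emph{conjugation is substitution} (Proposition \ref{pres}). For every
lattice polytope with a column vector, balanced or not, we deduce:
\begin{itemize}
\item[(i)] The kernel of $\pi$ and the center of $\St(R,P)$ both equal
the kernel of the action on $S$, and $\EE(R,P)$ has trivial center
(Proposition \ref{center}).
\item[(ii)] The map $\pi$ is a universal central extension (Theorem
\ref{main}).
\end{itemize}
The gain is largest in (ii). The substitution rule passes to a central
extension by one conjugation, and the other two things to be checked
follow from it in a few lines each. No result of \cite{BrG1} is
assumed, and neither is the classical theorem.

Several ingredients are borrowed. The ring $S$, the interpretation of
Demazure's roots \cite{D} as substitutions, and the order used in Lemma
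\ref{unip} are due to Cox \cite[\S\S1, 4]{Cox}. Doubling is known in
toric geometry as the wedge or canonical extension, and it is well
known there that it duplicates a variable; see \cite{Ew}, \cite{ChP}.
A conjugation rule of the same shape as ours is one of Umirbaev's
relations for tame automorphisms \cite{U}. The use of an unused index,
and the lifting of generators as commutators, come from the classical
proof \cite[\S5]{M}. From \cite{BrG1} we take the definitions, the
elementary Lemmas \ref{col} and \ref{double} (which we reprove), and
the choice of the subgroups against which centrality is tested in
Section \ref{CENTER}.

Throughout, $R$ is a commutative ring with $1$. In a group we write
${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$.

\section{Column vectors and heights}\label{COL}

This section and the next fix the definitions and contain all the
convex geometry that is needed.

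Let $P\subset\RR^n$ be a lattice polytope and $\LL_P=P\cap\ZZ^n$. As in
\cite{BrG1}, the lattice is chosen so that $\LL_P$ generates $\ZZ^n$
affinely. Let $F_i$, $i\in I_P$, be the facets of $P$. The
\emph{height} $\het_i$ is the affine function that vanishes on $F_i$,
is nonnegative on $P$, and maps $\ZZ^n$ onto $\ZZ$. Its linear part is
written $v\mapsto v_i$; thus $v_i$ is the number $\langle F_i,v\rangle$
of \cite{BrG1}. Since $P$ is bounded,
\begin{equation}\label{bounded}
v_i\ge0\ \text{for all }i\quad\Longrightarrow\quad v=0.
\end{equation}
So a lattice vector $v$ is determined by its coordinates $v_i$, and we
identify the group of lattice vectors with a subgroup
$\Lambda_P\subset\ZZ^{I_P}$.

A nonzero $v\in\Lambda_P$ is a \emph{column vector} with \emph{base}
$i$ (or base facet $F_i$) if $p+v\in P$ for all
$p\in\LL_P\setminus F_i$. These vectors form the set $\Col(P)$, which
we assume to be nonempty. For column vectors $u,v$ with bases $i,j$,
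one says that $uv$ \emph{exists} if $u+v\ne0$ and
\begin{equation}\label{product}
p+u\notin F_j\quad\text{for all }p\in\LL_P\setminus F_i.
\end{equation}
The polytope is \emph{balanced} if $u_j\le1$ for all such $u,v$. We do
not impose this condition.

\begin{lemma}\label{col}
\leavevmode
\begin{itemize}
\item[(a)] A vector $v\in\Lambda_P$ is a column vector with base $i$ if
and only if $v_i=-1$ and $v_j\ge0$ for all $j\ne i$. In this case
$\het_i(p)=1$ for some $p\in\LL_P$.
\item[(b)] For column vectors $u,v$ with bases $i,j$,
\begin{align*}
u+v=0&\iff u_j>0\text{ and }v_i>0,\\
uv\text{ exists}&\iff u_j>0\text{ and }v_i\le0,\\
u+v\notin\Col(P)\cup\{0\}&\iff u_j\le0\text{ and }v_i\le0.
\end{align*}
If $uv$ exists, then $u+rv$ is a column vector with base $i$ for
$0\le r\le u_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The condition is sufficient because $P$ is the set where all
heights are nonnegative. Conversely, let $v$ be a column vector with
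base $i$. For $j\ne i$, adding $v$ to a vertex of $F_j$ outside $F_i$
shows $v_j\ge0$. Hence $v_i<0$ by \eqref{bounded}. Starting from any
point of $\LL_P$ and adding $v$ repeatedly, we must therefore land on
$F_i$. So $v_i$ divides all values of $\het_i$ on $\LL_P$, hence on
$\ZZ^n$, and $v_i=-1$. If we start outside $F_i$, we pass through a
point of height $1$.

(b) The first equivalence follows from (a) and \eqref{bounded}. If
$u_j>0$, then \eqref{product} holds. If $u_j\le0$, it fails: take for
$p$ a point with $\het_i(p)=1$ when $j=i$, and a vertex of $F_j$
outside $F_i$ when $j\ne i$. This gives the second equivalence. If $uv$
exists, then $i\ne j$ and $v_i=0$, and the claim on $u+rv$ follows from
(a). Thus $u+v\in\Col(P)\cup\{0\}$ as soon as $u_j$ or $v_i$ is
positive. If neither is, then $u+v$ has a coordinate $-2$ or two
coordinates $-1$, and so $u+v\notin\Col(P)\cup\{0\}$.
\end{proof}

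The \emph{polytopal algebra} $R[P]$ is the subalgebra of the group
algebra $R[\ZZ^{n+1}]$ generated by the monomials $(p,1)$,
$p\in\LL_P$. One writes $p$ for $(p,1)$ and $v$ for $(v,0)$. A column
vector $v$ with base $i$ and a scalar $\lambda\in R$ define the
\emph{elementary automorphism}
$$
e_v^\lambda:R[P]\to R[P],\qquad
p\mapsto(1+\lambda v)^{\het_i(p)}p\quad(p\in\LL_P).
$$

\section{Doubling and the stable groups}\label{DOUBL}

Fix a facet $F_i$ and choose lattice coordinates
$(a,s)\in\RR^{n-1}\times\RR$ in which $\het_i=s$. The \emph{doubling of
$P$ along $F_i$} is the convex hull $Q\subset\RR^{n+1}$ of the two
copies
$$
\{(a,s,0):(a,s)\in P\}\quad\text{and}\quad\{(a,0,s):(a,s)\in P\}
$$
of $P$. We identify $P$ with the first copy. This is the construction
of \cite[\S4]{BrG1}, written in a basis of the lattice used there.
Clearly $\LL_Q$ generates $\ZZ^{n+1}$ affinely. We denote the unit
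vectors of $\ZZ^{I_Q}$ by $\varepsilon_j$.

\begin{lemma}\label{double}
The facets of $Q$ can be indexed by $I_Q=I_P\sqcup\{k\}$ in such a way
that the heights $\het_j$, $j\in I_P$, of $Q$ extend those of $P$, the
height $\het_k$ vanishes on $P$, and
$$
\Lambda_Q=\Lambda_P\oplus\ZZ(\varepsilon_k-\varepsilon_i).
$$
\end{lemma}

\begin{proof}
We have $Q=\{(a,s,t):s,t\ge0,\ (a,s+t)\in P\}$. Indeed, this set is
convex and contains both copies, and its point $(a,s,t)$ lies between
$(a,s+t,0)$ and $(a,0,s+t)$. So $Q$ is the set where the functions
$$
s,\qquad t,\qquad \het_j(a,s+t)\quad(j\ne i)
$$
are nonnegative. They map $\ZZ^{n+1}$ onto $\ZZ$ and define distinct
facets: the first two vanish on the copies of $P$, and the third on the
convex hull of the two copies of $F_j$, which has dimension $n$ since
$F_j\not\subset F_i$. Give them the indices $i$, $k$ and $j$,
respectively. The vector $(0,-1,1)$ spans a complement of $\ZZ^n$ in
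$\ZZ^{n+1}$, and it corresponds to $\varepsilon_k-\varepsilon_i$.
\end{proof}

By Lemmas \ref{col} and \ref{double} we have
$\Col(P)=\Col(Q)\cap\Lambda_P$. Bases and the existence of products are
the same in $P$ and $Q$, and $e_v^\lambda$ on $R[Q]$ extends
$e_v^\lambda$ on $R[P]$.

\begin{definition}[{\cite[\S\S7, 8]{BrG1}}]\label{stable}
A \emph{doubling spectrum} is a chain
$\Pp=(P=P_0\subset P_1\subset\cdots)$ of doublings along base facets of
column vectors, such that for every $q$ and every $v\in\Col(P_q)$ some
step $P_{q'}\subset P_{q'+1}$ with $q'\ge q$ is the doubling along the
base facet of $v$. Put $R[\Pp]=\bigcup R[P_q]$ and
$\Col(\Pp)=\bigcup\Col(P_q)$.

The group $\EE(R,P)$ is generated by the automorphisms $e_v^\lambda$ of
$R[\Pp]$, where $v\in\Col(\Pp)$ and $\lambda\in R$. The group
$\St(R,P)$ has corresponding generators $x_v^\lambda$ and the defining
relations
\begin{align}
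x_v^\lambda x_v^\mu&=x_v^{\lambda+\mu},\label{add}\\
[x_u^\lambda,x_v^\mu]&=
\begin{cases}
\prod_{r=1}^d x_{u+rv}^{-\binom dr\lambda\mu^r}
 &\text{if $uv$ exists},\\[2pt]
1&\text{if }u+v\notin\Col(\Pp)\cup\{0\},
\end{cases}\label{comm}
\end{align}
where $d=u_j$ for the base $j$ of $v$.
\end{definition}

Generators with the same base commute by the second case of
\eqref{comm}, so the order of the factors is irrelevant. The relation
listed in \cite{BrG1} for the case that $vu$ exists is the inverse of
the first case with $u$ and $v$ exchanged (see
\cite[Theorem 6.1]{BrG1}). We fix an arbitrary spectrum $\Pp$; the
independence of the groups from this choice will not be used.

\section{The Steinberg relations as a substitution rule}\label{SUBST}

We now pass from the spectrum to a graded polynomial ring. Let
$I=\bigcup I_{P_q}$ and
$\Lambda=\bigcup\Lambda_{P_q}\subset\ZZ^{(I)}$, and let $B\subset I$ be
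the set of bases of vectors in $\Col(\Pp)$. Grade
$$
S=R[X_i:i\in I]
$$
by $\ZZ^{(I)}/\Lambda$, the degree of a monomial being the class of its
exponent. For $i\in B$ let $A_i$ be the $R$-module of homogeneous
polynomials of degree $\deg X_i$ that do not involve $X_i$. By Lemma
\ref{col}(a), a basis of $A_i$ is given by the monomials
$$
m_v=X_iX^v,\qquad v\in\Col(\Pp)\text{ with base }i,
$$
where $X^v=\prod_jX_j^{v_j}$. Call $k\ne i$ a \emph{twin} of $i$ if
$\deg X_k=\deg X_i$. Then $k\in B$, since $\varepsilon_i-\varepsilon_k$
is a column vector. The grading has two properties:
\begin{itemize}
\item[(G1)] the only monomial of degree $0$ is $1$;
\item[(G2)] every $i\in B$ has infinitely many twins.
\end{itemize}
The first is \eqref{bounded}. The second holds because the facet with
index $i$ is doubled at arbitrarily late steps, and each such step
creates a twin by Lemma \ref{double}.

For $f=\sum\lambda_vm_v\in A_i$ put
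$x_i(f)=\prod x_v^{\lambda_v}$, and let $e_i(f)$ be the graded
$R$-automorphism of $S$ that sends $X_i$ to $X_i+f$ and fixes the other
variables.

\begin{proposition}\label{pres}
The group $\St(R,P)$ is presented by the generators $x_i(f)$, $i\in B$,
$f\in A_i$, and the relations
\begin{align}
x_i(f)x_i(g)&=x_i(f+g),\tag{S1}\\
{}^{x_j(g)}x_i(f)&=x_i\bigl(e_j(g)f\bigr)
\quad\text{if $g$ does not involve $X_i$}.\tag{S2}
\end{align}
\end{proposition}

\begin{proof}
The relations \eqref{add}, together with the relations \eqref{comm} for
equal bases, amount to (S1). Moreover (S1) implies (S2) for $j=i$. So
assume (S1) and let $j\ne i$.

For $f=\lambda m_u\in A_i$ and $g=\mu m_v\in A_j$, the hypothesis of
(S2) means $v_i=0$. With $d=u_j$ we then have
$$
e_j(g)f=\lambda m_u(1+\mu X^v)^d
=f+\sum_{r=1}^d\binom dr\lambda\mu^r\,m_{u+rv}.
$$
Hence (S2), rewritten as $[x_i(f),x_j(g)]=x_i(f-e_j(g)f)$, is the first
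case of \eqref{comm} if $d>0$ and the second if $d=0$. By Lemma
\ref{col}(b), all relations \eqref{comm} with different bases arise in
this way.

These instances imply (S2) in general. For fixed $g$ both sides are
homomorphisms in $f$; and if (S2) holds for $g$ and $g'$ and all $f$,
then it holds for $g+g'$, because $e_j(g+g')=e_j(g)e_j(g')$.
\end{proof}

The automorphisms $e_i(f)$ themselves satisfy (S1) and (S2). For (S2)
with $j\ne i$, note that $e_j(g)e_i(f)$ and $e_i(e_j(g)f)e_j(g)$ both
send $X_i$ to $X_i+e_j(g)f$ and $X_j$ to $X_j+g$, and fix the other
variables. Therefore $\St(R,P)$ acts on $S$, with $x_i(f)$ acting as
$e_i(f)$. We write the action as $z\cdot f$, and extend it to $S[T]$ by
letting it fix the new variable $T$.

\begin{lemma}\label{restrict}
The algebra $R[\Pp]$ embeds into $S[T]$ so that $x_v^\lambda$ acts on
it as $e_v^\lambda$. The resulting surjection
$\pi:\St(R,P)\to\EE(R,P)$ satisfies $\pi(x_i(f))\ne1$ for $f\ne0$.
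\end{lemma}

\begin{proof}
Send a lattice point $p$ to $T\prod_jX_j^{\het_j(p)}$. This embeds each
$R[P_q]$, since $p\mapsto(\het_j(p))_j$ is affine and injective, and
the embeddings are compatible by Lemma \ref{double}. If $v$ has base
$i$, then $x_v^\lambda$ multiplies $X_i$ by $1+\lambda X^v$, so it acts
as $e_v^\lambda$. Finally, a point with $\het_i(p)=1$ gives an element
$X_iM\in R[\Pp]$, where the monomial $M$ does not involve $X_i$, and
$x_i(f)$ sends it to $X_iM+fM$.
\end{proof}

Call an index $k$ \emph{fresh} for $x_j(g)$ if $k\ne j$ and $g$ does
not involve $X_k$. Call it fresh for $z\in\St(R,P)$ if it is fresh for
all letters of some word representing $z$. By (G2), every $i\in B$ has
a twin that is fresh for any given finite set of elements.

We record two consequences of (S1) and (S2). If $k$ is a twin of $i$
that is fresh for $x_i(f)$, then $f\in A_k$, $X_k\in A_i$, and
\begin{equation}\label{decomp}
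x_i(f)=[x_k(f),x_i(X_k)].
\end{equation}
In particular $\St(R,P)$ is perfect. If $k\in B$ is fresh for $z$, then
\begin{equation}\label{conj}
{}^zx_k(f)=x_k(z\cdot f)\qquad\text{for all }f\in A_k.
\end{equation}

\section{The center of $\St(R,P)$}\label{CENTER}

To show that an element is central we test it against the two entries
of the commutator \eqref{decomp}. The first entry is controlled by
\eqref{conj}. The second lies in the subgroup
$$
N_k=\langle\,x_u^\lambda: u_k>0,\ \lambda\in R\,\rangle,
$$
a stable version of the group $\mathfrak U^{i+1}$ in the proof of
\cite[Proposition 8.2]{BrG1}. Balancedness is used there to make that
group abelian. We use (G1) instead.

\begin{lemma}\label{unip}
\leavevmode
\begin{itemize}
\item[(a)] If $k$ is fresh for $z$, then $z$ normalizes $N_k$.
\item[(b)] The group $N_k$ acts faithfully on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $z=x_v^\mu$ with $v_k=0$. If $u_k>0$, then
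$u+v\ne0$, so by Lemma \ref{col}(b) a relation \eqref{comm} applies to
$(u,v)$ or to $(v,u)$. It shows $[x_u^\lambda,z]\in N_k$, since the
vectors $u+rv$ and $v+ru$, $r\ge1$, have positive $k$th coordinate.

(b) Write $j\prec l$ if $\deg X_l=\deg(X_jm)$ for some monomial
$m\ne1$. This relation is transitive, and it is irreflexive by (G1).

Let $w$ be a nonempty word in the generators of $N_k$ that acts
trivially on $S$. Among the bases of its letters choose a maximal one,
$j$; note that $j\ne k$. Each letter has the form $x_l(\lambda m)$ with
a monomial $m$ divisible by $X_k$. This monomial does not involve
$X_j$, since otherwise $j\prec l$. So the rule (S2), in the form
$x_l(g)x_j(f)=x_j(e_l(g)f)x_l(g)$, lets us collect the letters with
base $j$ on the left:
$$
w=x_j(h)\,w',\qquad h\in A_j,
$$
where $w'$ is obtained from $w$ by deleting these letters. As $w'$
fixes $X_j$, we get $X_j=w\cdot X_j=X_j+h$. Thus $w=w'$ in $\St(R,P)$,
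and $w=1$ by induction on the length.
\end{proof}

\begin{proposition}\label{center}
For $z\in\St(R,P)$ the following are equivalent:
\begin{itemize}
\item[(a)] $z$ acts trivially on $S$;
\item[(b)] $\pi(z)=1$;
\item[(c)] $z$ is central in $\St(R,P)$;
\item[(d)] $\pi(z)$ is central in $\EE(R,P)$.
\end{itemize}
\end{proposition}

\begin{proof}
The implications (a)$\implies$(b)$\implies$(d) and (c)$\implies$(d) are
clear.

(d)$\implies$(a). Let $i\in B$ and take a twin $k$ of $i$ that is fresh
for $z$. By \eqref{conj},
$$
x_k(z\cdot X_i-X_i)=[z,x_k(X_i)]\in\Ker\pi,
$$
so $z\cdot X_i=X_i$ by Lemma \ref{restrict}. The variables $X_i$ with
$i\notin B$ are fixed by the whole group.

(a)$\implies$(c). Given $x_i(f)$, take a twin $k$ of $i$ that is fresh
for $z$ and $x_i(f)$. By \eqref{conj}, $z$ commutes with $x_k(f)$. The
commutator $[z,x_i(X_k)]$ lies in $N_k$ by Lemma \ref{unip}(a) and acts
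trivially on $S$, so it equals $1$ by Lemma \ref{unip}(b). Now
\eqref{decomp} shows that $z$ commutes with $x_i(f)$.
\end{proof}

\section{The universal central extension}\label{UNIV}

It remains to lift the relations (S1) and (S2) to an arbitrary central
extension of $\EE(R,P)$.

\begin{theorem}\label{main}
For every commutative ring $R$ and every lattice polytope $P$ with a
column vector, $\pi:\St(R,P)\to\EE(R,P)$ is a universal central
extension, and $\Ker\pi=Z(\St(R,P))$.
\end{theorem}

\begin{proof}
Proposition \ref{center} identifies the kernel. Let
$\psi:Y\to\EE(R,P)$ be a central extension. We must show that there is
exactly one homomorphism $\xi:\St(R,P)\to Y$ with $\psi\xi=\pi$. Two
such maps differ by a homomorphism from the perfect group $\St(R,P)$ to
the abelian group $\Ker\psi$, so they agree.

For the existence, call the elements of $\psi^{-1}(\pi(a))$ the
\emph{lifts} of $a\in\St(R,P)$. Since $\Ker\psi$ is central, the
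elements
$$
{}^ay=\tilde ay\tilde a^{-1}\quad(y\in Y)\qquad\text{and}\qquad
\{a,b\}=[\tilde a,\tilde b]
$$
do not depend on the lifts $\tilde a,\tilde b$ of $a,b$. The usual
commutator identities give
$$
{}^c\{a,b\}=\{{}^ca,{}^cb\},\qquad \{ab,c\}={}^a\{b,c\}\,\{a,c\}.
$$
For a twin $k$ of $i$ that is fresh for $x_i(f)$, put
$$
y_i^k(f)=\{x_k(f),x_i(X_k)\}.
$$
By \eqref{decomp} this is a lift of $x_i(f)$.
\smallskip

\noindent\emph{Step 1: substitution.} Suppose that $g\in A_j$ does not
involve $X_i$, and that $k$ is also fresh for $x_j(g)$. By (S2),
conjugation by $x_j(g)$ fixes $x_i(X_k)$ and takes $x_k(f)$ to
$x_k(e_j(g)f)$. Hence
$$
{}^{x_j(g)}y_i^k(f)=y_i^k\bigl(e_j(g)f\bigr).
$$

\noindent\emph{Step 2: additivity.} Let the twin $k$ be fresh for
$x_i(f)$ and $x_i(g)$, and let $l\ne k$ be another such twin. Since
$e_k(g)f=f$, Step 1 shows that $x_k(g)$ fixes $y_i^l(f)$. It therefore
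fixes every lift of $x_i(f)$, in particular $y_i^k(f)$. Hence
$$
y_i^k(f+g)=\{x_k(g)x_k(f),x_i(X_k)\}
={}^{x_k(g)}y_i^k(f)\;y_i^k(g)=y_i^k(f)\,y_i^k(g).
$$

\noindent\emph{Step 3: independence of $k$.} Let $k\ne l$ be twins of
$i$ that are fresh for $x_i(f)$. We compute $y_i^l(f)$ with the lift
$y_i^k(X_l)$ of $x_i(X_l)$. By Steps 1 and 2,
$$
y_i^l(f)={}^{x_l(f)}y_i^k(X_l)\;y_i^k(X_l)^{-1}
=y_i^k(f+X_l)\,y_i^k(X_l)^{-1}=y_i^k(f).
$$

Thus $y_i(f)=y_i^k(f)$ is well defined. By (G2) and Steps 1 and 2,
these elements satisfy (S1) and (S2). By Proposition \ref{pres}, the
assignment $x_i(f)\mapsto y_i(f)$ defines the required homomorphism
$\xi$.
\end{proof}

For balanced $P$ this is \cite[Theorem 8.4]{BrG1}. We close with a
polytope to which that theorem does not apply.

\begin{example}
The triangle $P=\conv\bigl((-2,0),(0,0),(0,1)\bigr)$ is not balanced.
The heights of a point $(a,b)$ are $-a$, $a-2b+2$ and $b$. The grading
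group is $\ZZ$, and the corresponding variables $X_1,X_2,Z_1$ have
degrees $1,1,2$. All three facets are base facets, so
$$
S=R[X_1,X_2,\dots,Z_1,Z_2,\dots],\qquad\deg X_i=1,\quad\deg Z_i=2.
$$
If $X_3$ is created by doubling $P$ along the first facet, then the
substitution $Z_1\mapsto Z_1+\lambda X_1X_3$ comes from neither copy of
$P$. This is the extra column vector of \cite[Remark 5.2(c)]{BrG1}; in
our setting it is one more monomial of degree $2$ and needs no separate
treatment. By Proposition \ref{center}, $\EE(R,P)$ is the group of
automorphisms of $S$ generated by the graded elementary substitutions,
and by Theorem \ref{main} the relations (S1) and (S2) present its
universal central extension.
\end{example}

\end{document}
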